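\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\one}{\mathbf{1}}
\tikzset{vertex/.style={circle,draw,fill=blue!25,inner sep=0.8mm}}

\title{A short proof of the characterisation of cubic graphs\\
with no eigenvalues in $(-2,0)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guo and Royle proved that the connected cubic graphs with no eigenvalues in
$(-2,0)$ are the members of one infinite family, together with the $3$-prism,
$K_{3,3}$, the Petersen graph, the dodecahedron and Tutte's $8$-cage. Their
proof has seven cases according to the girth, and one of these needs a
computer. We give a short proof with no computer search and no determinants.
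Its main ingredient is one inequality. If such a graph has girth at least five
and adjacency matrix $A$, then a path of length two lying on $p$ pentagons and
$h$ hexagons satisfies $h\leq 2p$, and equality forces two rows of $A^3-4A$ to
coincide.
\end{abstract}

\section{Introduction}

An open interval is a \emph{spectral gap interval} for cubic graphs if the
adjacency spectra of infinitely many connected cubic graphs avoid it. Guo and
Mohar \cite{GM} showed that $(-1,1)$ has this property. Koll\'ar and Sarnak
\cite{KS} studied spectral gaps of cubic graphs systematically, and proved that
both $(-1,1)$ and $(-2,0)$ are maximal spectral gap intervals.

For each of these two intervals, all the cubic graphs that avoid it are known.
Guo and Royle dealt with $(-1,1)$ in \cite{GR1}, and Huang and Jiang \cite{HJ}
extended that classification to graphs of maximum degree at most three. The
interval $(-2,0)$ was settled by Guo and Royle in \cite{GR2}, and it is this
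result that we prove again here.

The answer involves one infinite family. The graph $X(n)$ has the $6n$ vertices
$r_i,r_i',s_i,s_i',t_i,t_i'$, where $i\in\mathbb{Z}_n$. For each $i$ it has the
$4$-cycle $(s_i,t_i,s_i',t_i')$ and the edges
\[
r_ir_i',\qquad r_is_i,\qquad r_i's_i',\qquad t_ir_{i+1},\qquad t_i'r_{i+1}',
\]
as in Figure~\ref{fig:X}. The graph $X(1)$ is the $3$-prism.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.5]
\foreach \x/\nm/\ix in {0/t/i-1,1/r/i,2/s/i,3/t/i,4/r/i+1,5/s/i+1}{
  \node[vertex,label=above:{$\nm_{\ix}$}] (p\x) at (\x,1) {};
  \node[vertex,label=below:{$\nm'_{\ix}$}] (q\x) at (\x,0) {};
}
\draw (p0)--(p1)--(p2)--(p3)--(p4)--(p5);
\draw (q0)--(q1)--(q2)--(q3)--(q4)--(q5);
\draw (p1)--(q1) (p4)--(q4) (p2)--(q3) (q2)--(p3);
\end{tikzpicture}
\caption{Part of $X(n)$}
\label{fig:X}
\end{figure}

\begin{theorem}[Guo and Royle \cite{GR2}]\label{thm:main}
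The connected cubic graphs with no eigenvalues in $(-2,0)$ are precisely the
graphs $X(n)$ for $n\geq2$, the $3$-prism, $K_{3,3}$, the Petersen graph, the
dodecahedron and Tutte's $8$-cage.
\end{theorem}

Connectedness is implicit in \cite{GR2}. Nothing is lost by assuming it, since
a graph avoids an interval exactly when each of its components does.

The proof in \cite{GR2}, which is the only earlier one we know of, looks for
negative principal minors of $A(A+2I)$ near a shortest cycle. It treats girths
$3$, $4$, $5$, $6$, $7$, $8$ and at least $9$ separately, using minors of order
up to eight. For girth five, a computer enumeration leaves thirteen
configurations, which are then examined individually.

We keep the matrix $A(A+2I)$ from \cite{GR2}, together with the idea of
examining the neighbours of a shortest cycle, but we use the matrix
differently. We evaluate its quadratic form on just four vectors, and we exploit
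the fact that a vector on which the form vanishes lies in the kernel. This turns
a local calculation into an identity valid at every vertex. One of the four
vectors handles every girth from five upwards (Lemma~\ref{lem:key}). It reduces
the four cases of girth at least six to one paragraph, and it removes the need
for an enumeration at girth five.

Section~\ref{sec:overview} fixes notation and lists the classical facts that we
need. Section~\ref{sec:graphs} checks that the graphs in
Theorem~\ref{thm:main} avoid $(-2,0)$, and Section~\ref{sec:char} shows that
there are no others. No result of \cite{GR2} is assumed.

\section{Overview}\label{sec:overview}

From now on $G$ is a finite, simple, connected cubic graph with adjacency
matrix $A$. We write $e_a$ and $\one_S$ for the characteristic vectors of a
vertex $a$ and a set $S$, and $a\sim b$ for adjacency. A \emph{$k$-path} is a
path with $k$ edges. \emph{Pentagons} and \emph{hexagons} are cycles of lengths
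five and six, not necessarily induced.

Put $M=A(A+2I)$ and
\[
Q(x)=x^TMx=Ax\cdot(A+2I)x=\|(A+I)x\|^2-\|x\|^2 .
\]
The polynomial $\lambda(\lambda+2)$ is negative exactly on $(-2,0)$, so $G$
avoids this interval if and only if $M$ is positive semidefinite. We use the
spectral hypothesis only in the following form.

\begin{lemma}\label{lem:null}
If $G$ has no eigenvalues in $(-2,0)$ and $Q(x)\leq0$, then $Q(x)=0$ and
$Mx=0$.
\end{lemma}

\begin{proof}
Write $M=P^TP$. Then $Q(x)=\|Px\|^2$, so $Px=0$.
\end{proof}

In every application, $x$ is one of $d$, $(A-I)d$ and $(A-2I)d$, where
$d=e_a-e_b$ for two vertices $a$ and $b$ with a common neighbour.

To put names to the graphs that emerge, we use three classical facts.
\begin{itemize}
\item[(F1)] Tutte's $8$-cage is the only cubic graph on $30$ vertices with
girth at least eight (see \cite[Chapter~8]{Tutte} or, in the language of
generalised quadrangles, \cite[5.2.3]{PT}).
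\item[(F2)] A closed connected surface has Euler characteristic at most $2$,
with equality only for the sphere (see \cite{MT}).
\item[(F3)] The dodecahedron is the only connected cubic plane graph in which
every face is bounded by a pentagon (see \cite{FM}).
\end{itemize}

\section{The graphs}\label{sec:graphs}

The eigenvalues of the five sporadic graphs are well known. The $3$-prism is
the Cartesian product of $K_3$ and $K_2$, and the other four are
distance-regular (see \cite{BCN}). None of the eigenvalues lies in $(-2,0)$:
\begin{center}
\begin{tabular}{ll}
$3$-prism & $3,\ 1,\ 0,\ -2$\\
$K_{3,3}$ & $\pm3,\ 0$\\
Petersen graph & $3,\ 1,\ -2$\\
dodecahedron & $3,\ \pm\sqrt5,\ 1,\ 0,\ -2$\\
Tutte's $8$-cage & $\pm3,\ \pm2,\ 0$
\end{tabular}
\end{center}

For the infinite family we write $Q$ as a sum of squares. Decompositions of
this kind are also used in \cite{HJ}.

\begin{theorem}\label{thm:X}
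If $n\geq2$, then $X(n)$ avoids $(-2,0)$.
\end{theorem}

\begin{proof}
Let $C_i=\{s_i,s_i',t_i,t_i'\}$, and let $\mathcal F$ consist of the $4n$ sets
\[
\{t_{i-1},r_i,s_i\},\qquad \{t'_{i-1},r'_i,s'_i\},\qquad
C_i\cup\{r_i,r_i'\},\qquad C_i\cup\{r_{i+1},r_{i+1}'\}.
\]
We claim that $M=\sum_{F\in\mathcal F}\one_F\one_F^T$, which is positive
semidefinite. Identifying each vertex with its characteristic vector, we read
from Figure~\ref{fig:X} that
\begin{align*}
Mr_i&=3r_i+2(r_i'+s_i+t_{i-1})+s_i'+t_i+t_i'+s_{i-1}+s_{i-1}'+t_{i-1}',\\
Ms_i&=3s_i+2(r_i+s_i'+t_i+t_i')+r_i'+t_{i-1}+r_{i+1}+r_{i+1}'.
\end{align*}
In each case this is the sum of $\one_F$ over the three sets $F\in\mathcal F$
containing the vertex. The other columns follow by symmetry, because $X(n)$ and
$\mathcal F$ are preserved by the exchange of primed and unprimed vertices, and
by the reflection $r_i\leftrightarrow r_{-i}$, $s_i\leftrightarrow t_{-i-1}$
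(and likewise with primes).
\end{proof}

\section{The characterisation}\label{sec:char}

Throughout this section we assume that $G$ has no eigenvalues in $(-2,0)$.

\subsection{Girth three}

A single application of Lemma~\ref{lem:null} settles this case.

\begin{theorem}\label{thm:g3}
If $G$ has girth three, then $G$ is the $3$-prism.
\end{theorem}

\begin{proof}
Let $(a,b,c)$ be a triangle, let $a',b',c'$ be the neighbours of $a,b,c$ off
the triangle, and put $d=e_a-e_b$. Then $(A+I)d=e_{a'}-e_{b'}$, so
$Q(d)\leq 2-2=0$. Hence $Md=0$, that is,
\[
(A+I)(e_{a'}-e_{b'})=d.
\]
As $d\neq0$ we have $a'\neq b'$, and the $a'$-coordinate of this equation reads
$1-A_{a'b'}=0$. Thus $a'\sim b'$. By symmetry $(a',b',c')$ is a triangle, and
$G$ is the $3$-prism.
\end{proof}

\subsection{Girth four}

Here we show that one $4$-cycle forces the repeating pattern of
Figure~\ref{fig:X}, except in $K_{3,3}$.

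\begin{lemma}\label{lem:g4}
Suppose that $G$ has girth four, and that $a$ and $b$ have exactly two common
neighbours. Let $a_1$ and $b_1$ be the remaining neighbours of $a$ and $b$
respectively. Then:
\begin{itemize}
\item[\textup{(i)}] $a_1\sim b_1$;
\item[\textup{(ii)}] the third neighbours $a_2$ of $a_1$ and $b_2$ of $b_1$
have exactly two common neighbours, their remaining neighbours being $a_1$ and
$b_1$;
\item[\textup{(iii)}] neither $a_1$ nor $b_1$ lies on a $4$-cycle.
\end{itemize}
\end{lemma}

\begin{proof}
There are no triangles, so $a\not\sim b$ and the vertices $a,b,a_1,b_1$ are
distinct. Put $d_0=e_a-e_b$ and $d_1=Ad_0=e_{a_1}-e_{b_1}$.

(i) If $a_1\not\sim b_1$, then $Ad_1=d_0+z$, where $z$ vanishes at
$a,b,a_1,b_1$ and $\|z\|^2\leq4$. This is impossible, since it gives
\[
Q(d_1-2d_0)=(d_0-2d_1+z)\cdot(z-3d_0)=\|z\|^2-6<0.
\]

(ii) Now $Ad_1=d_0-d_1+d_2$, where $d_2=e_{a_2}-e_{b_2}$. We have $a_2\neq b_2$
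as there are no triangles, and neither vertex is among $a,b,a_1,b_1$. So for
$x=d_1-d_0$,
\[
Q(x)=(d_0-2d_1+d_2)\cdot(d_2-d_0)=0.
\]
Therefore $0=Mx=A(d_2-d_0)$. In other words
$A(e_{a_2}-e_{b_2})=e_{a_1}-e_{b_1}$, which is (ii).

(iii) A $4$-cycle through $a_1$ would give two of $a,a_2,b_1$ a common
neighbour $y\neq a_1$. If $y\sim a$ then $y\sim b$, and if $y\sim a_2$ then
$y\sim b_2$. So either $y$ has the four neighbours $a,b,a_2,b_2$, or one of
$(y,b,b_1)$ and $(y,b_2,b_1)$ is a triangle. Both are impossible, and the same
argument applies to $b_1$.
\end{proof}

\begin{theorem}\label{thm:g4}
If $G$ has girth four, then $G$ is $K_{3,3}$ or $X(n)$ for some $n\geq2$.
\end{theorem}

\begin{proof}
Suppose first that some two vertices have three common neighbours $a,b,c$, and
let $a',b',c'$ be the third neighbours of $a,b,c$. If $a'\neq b'$, then
Lemma~\ref{lem:g4}(iii) shows that $a'$ and $b'$ lie on no $4$-cycle, so $c'$
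differs from both. But then $(a',b',c')$ is a triangle by
Lemma~\ref{lem:g4}(i). Hence $a'=b'$, and by symmetry $a'=b'=c'$, so $G$ is
$K_{3,3}$.

Otherwise Lemma~\ref{lem:g4} applies to every \emph{diagonal}, that is, every
pair $\{a,b\}$ of opposite vertices of a $4$-cycle. Call the resulting edge
$a_1b_1$ a \emph{rung}. By (iii), an edge leaving a $4$-cycle lies on no
$4$-cycle, so the $4$-cycles are disjoint from each other and from the rungs.
The rungs are also pairwise disjoint, since $b_1$ is the only neighbour of
$a_1$ that lies on no $4$-cycle.

Each diagonal is joined by a matching to one rung, and by (ii) each rung is
joined in this way to two diagonals. This accounts for all edges at the
vertices concerned. As $G$ is connected, it therefore consists of a cyclic
sequence of, say, $n$ rungs alternating with $n$ four-cycles. Name the $i$th
rung $r_ir_i'$, and name the diagonals of the following $4$-cycle
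$\{s_i,s_i'\}$ and $\{t_i,t_i'\}$ so that $s_i\sim r_i$ and $t_i\sim r_{i+1}$.
This identifies $G$ with $X(n)$, and $n\geq2$ because $X(1)$ has triangles.
\end{proof}

\subsection{Pentagons and hexagons}

This subsection contains the one spectral calculation needed for all remaining
girths. Assume that $G$ has girth at least five, and put
\[
B=A^3-4A.
\]
Adjacent vertices are joined by five walks of length three, all of which
backtrack. Between any other two vertices, every walk of length three is a
$3$-path. Hence $B_{xy}=1$ if $x\sim y$, and otherwise $B_{xy}$ is the number
of $3$-paths from $x$ to $y$. In particular:
\begin{itemize}
\item $B$ is a symmetric non-negative integer matrix with zero diagonal, and
each row sums to $27-12=15$;
\item $B_{xy}>0$ if and only if $x$ and $y$ are joined by a walk of length
three;
\item if $aub$ is a $2$-path, then $B_{ab}$ is the number of pentagons
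containing it.
\end{itemize}

\begin{lemma}\label{lem:key}
Suppose that $G$ has girth at least five, and that the $2$-path $aub$ lies on
exactly $p$ pentagons and $h$ hexagons. If $h\geq2p$, then $p=h=0$ and the rows
of $B$ indexed by $a$ and $b$ are equal.
\end{lemma}

\begin{proof}
For $j=1,2$, let $S_j$ be the set of far ends of the $j$-paths that start at
$a$ and avoid $u$, and define $T_j$ in the same way from $b$. By the girth
condition $|S_j|=|T_j|=2^j$, none of these sets contains $a$ or $b$, and
$S_1\cap T_1$, $S_1\cap S_2$ and $T_1\cap T_2$ are empty. The other
intersections count cycles through $aub$:
\[
|S_1\cap T_2|=|S_2\cap T_1|=p,\qquad |S_2\cap T_2|=h.
\]
Put $d_0=e_a-e_b$ and $d_j=\one_{S_j}-\one_{T_j}$. Then $Ad_0=d_1$ and
$Ad_1=2d_0+d_2$, while
\[
d_0\cdot d_1=d_0\cdot d_2=0,\qquad d_1\cdot d_2=-2p,\qquad \|d_2\|^2=8-2h.
\]
For $x=(A-2I)d_0=d_1-2d_0$ we obtain
\[
Q(x)=(2d_0-2d_1+d_2)\cdot(d_2-2d_0)=-8+4p+(8-2h)=4p-2h.
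\]
If $h\geq2p$, then Lemma~\ref{lem:null} gives $h=2p$ and
\[
0=Mx=A(A+2I)(A-2I)d_0=B(e_a-e_b).
\]
So the two rows are equal, and $p=B_{ab}=B_{bb}=0$.
\end{proof}

Call a $2$-path \emph{open} if it lies on no pentagon. The cases $p=0$ and
$p=1$ of the lemma say the following.
\begin{itemize}
\item[(P0)] An open path lies on no hexagon, and its ends index equal rows of
$B$.
\item[(P1)] A $2$-path on exactly one pentagon lies on at most one hexagon.
\end{itemize}

\subsection{Girth five}

We first use (P0) to exclude open paths, and then use (P1) to reach the
Petersen graph or the dodecahedron. In the next three lemmas $G$ has girth
five.

\begin{lemma}\label{lem:single}
Let $aub$ be an open path such that $ua$ lies on a pentagon, and let $c$ be the
third neighbour of $u$. Then $auc$ and $buc$ each lie on exactly one pentagon,
and these two pentagons leave $c$ by different edges.
\end{lemma}

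\begin{proof}
By (P0), the paths $auc$ and $buc$ lie on the same number $B_{ac}=B_{bc}$ of
pentagons, and by hypothesis this number is positive. If two pentagons shared a
$2$-path $ucy$, then their union would contain either a $4$-cycle or a hexagon
through $aub$. As there are two choices for $y$, it follows that
$B_{ac}+B_{bc}\leq2$, and both claims follow.
\end{proof}

\begin{lemma}\label{lem:cover}
Every $2$-path of $G$ lies on a pentagon.
\end{lemma}

\begin{proof}
Suppose that there is an open path. Then some open path contains an edge of a
pentagon. For otherwise, whenever an edge lies on a pentagon, so does each
$2$-path containing that edge, and by connectedness this spreads from one
pentagon to every $2$-path.

Call an edge \emph{single} if it lies on exactly one pentagon. By
Lemma~\ref{lem:single}, single edges exist. If $ua$ is single, then one of the
two $2$-paths $aub$ is open. So the same lemma shows that exactly two edges at
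$u$ are single, and that they form an open path. Hence there is a cycle
$Z=(a_0,\ldots,a_{k-1})$ whose edges are all single and whose $2$-paths are all
open. We read subscripts modulo $k$.

Let $R(x)$ be the set of vertices joined to $x$ by a walk of length three. This
is the support of row $x$ of $B$, so
\[
|R(x)|\leq15,\qquad x\notin R(x),\qquad R(a_i)=R(a_{i+2}),
\]
the last by (P0). Since $a_1$ lies in $R(a_0)$ but not in $R(a_1)$, the length
$k$ is even. Also $k\neq6$ by (P0), so $k\geq8$.

Let $b_i$ be the third neighbour of $a_i$. The pentagon through $a_ia_{i+1}$
contains no $2$-path of $Z$, so it has the form
$(a_i,a_{i+1},b_{i+1},c_i,b_i)$, and $c_{i-1}\neq c_i$ by
Lemma~\ref{lem:single}; see Figure~\ref{fig:strip}. Walking on this pentagon,
we see that $b_i$ and $c_i$ both lie in $R(a_i)\cap R(a_{i+1})$. They therefore
lie in $R(a_j)$ for every $j$, and in particular they are not on $Z$.

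These $2k$ vertices are distinct, for the following reasons.
\begin{itemize}
\item The neighbours of $b_i$ are $a_i,c_{i-1},c_i$, and only $a_i$ is on $Z$.
So the $b_i$ are distinct.
\item If $c_i=c_j$ with $j\neq i$, then $j\neq i\pm1$, and this vertex has the
four neighbours $b_i,b_{i+1},b_j,b_{j+1}$.
\item If $c_i=b_j$, then $c_i\sim a_j$, so $R(a_j)$ contains both $a_i$ and
$a_{i+1}$. But $R(a_j)$ equals $R(a_i)$ or $R(a_{i+1})$.
\end{itemize}
Finally, $R(a_0)$ also contains the $k/2$ vertices $a_i$ with $i$ odd, because
$a_i\in R(a_{i+1})$. Thus $15\geq|R(a_0)|\geq5k/2\geq20$, a contradiction.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\foreach \x in {0,1,2,3}{
  \node[vertex,label=below:{$a_{\x}$}] (a\x) at (2.2*\x,0) {};
  \node[vertex,label=above:{$b_{\x}$}] (b\x) at (2.2*\x,1.1) {};
  \draw (a\x)--(b\x);
}
\foreach \x in {0,1,2}{
  \node[vertex,label=above:{$c_{\x}$}] (c\x) at (2.2*\x+1.1,1.7) {};
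}
\draw (b0)--(c0)--(b1)--(c1)--(b2)--(c2)--(b3);
\draw[ultra thick,red] (-0.7,0)--(a0)--(a1)--(a2)--(a3)--(7.3,0);
\end{tikzpicture}
\caption{The pentagons along a cycle of single edges}
\label{fig:strip}
\end{figure}

Now let $(u_0,\ldots,u_4)$ be any pentagon, with subscripts modulo $5$, and let
$v_i$ be the neighbour of $u_i$ off the pentagon. By the girth condition the
$v_i$ are distinct and $v_i\not\sim v_{i\pm1}$. We record two observations.
\begin{itemize}
\item[(a)] The path $u_{i-1}u_iu_{i+1}$ lies on a second pentagon if and only
if $v_{i-1}\sim v_{i+1}$.
\item[(b)] If $\varepsilon=\pm1$ and $v_i\not\sim v_{i+2\varepsilon}$, then
$v_i$ and $v_{i+\varepsilon}$ have a common neighbour.
\end{itemize}
For (b), take a pentagon through $v_iu_iu_{i+\varepsilon}$, which exists by
Lemma~\ref{lem:cover}. If it continued to $u_{i+2\varepsilon}$, then its fifth
vertex would be $v_{i+2\varepsilon}$. So it continues to $v_{i+\varepsilon}$,
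and its fifth vertex is the required common neighbour.

\begin{lemma}\label{lem:chord}
With this notation, if $v_0\sim v_2$ then $v_0\sim v_3$.
\end{lemma}

\begin{proof}
Suppose that $v_0\sim v_2$ and $v_0\not\sim v_3$. By (a), the path $u_3u_4u_0$
lies on just one pentagon. It lies on the hexagon $(u_3,u_4,u_0,v_0,v_2,u_2)$,
so by (P1) there is no hexagon $(u_3,u_4,u_0,u_1,v_1,v_3)$. Hence
$v_1\not\sim v_3$, and by (b) each of $v_1$ and $v_3$ has a common neighbour
with $v_2$. This cannot be $u_2$ or $v_0$, so the third neighbour $w$ of $v_2$
is adjacent to both $v_1$ and $v_3$.

As $v_4\not\sim v_3$, we have $w\neq v_4$, and so $v_2\not\sim v_4$. Our
assumptions therefore remain true after the reflection $i\mapsto2-i$, and the
same argument shows that the third neighbour $w'$ of $v_0$ is adjacent to both
$v_1$ and $v_4$. Since there are no triangles, $w'\neq w$; see
Figure~\ref{fig:chord}.

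Pentagons through $u_0u_1v_1$ correspond to edges between $\{u_4,v_0\}$ and
$\{w,w'\}$, and the only such edge is $v_0w'$. But this path lies on the two
hexagons
\[
(u_0,u_1,v_1,w,v_2,v_0)\quad\text{and}\quad(u_0,u_1,v_1,w',v_4,u_4),
\]
contrary to (P1).
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\foreach \x in {0,1,2,3,4}{
  \node[vertex] (u\x) at (18+72*\x:2.6cm) {};
  \node at (18+72*\x:3cm) {$u_{\x}$};
  \node[vertex] (v\x) at (18+72*\x:1.6cm) {};
  \node at (30+72*\x:1.75cm) {$v_{\x}$};
  \draw (u\x)--(v\x);
}
\draw (u0)--(u1)--(u2)--(u3)--(u4)--(u0);
\node[vertex,label=below right:{$w$}] (w) at (-0.7,-0.2) {};
\node[vertex,label=below left:{$w'$}] (ww) at (0.7,-0.2) {};
\draw (v0)--(v2);
\draw (w)--(v1) (w)--(v2) (w)--(v3);
\draw (ww)--(v1) (ww)--(v0) (ww)--(v4);
\draw[ultra thick,red] (u0)--(u1)--(v1);
\end{tikzpicture}
\caption{The red path lies on one pentagon and two hexagons}
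\label{fig:chord}
\end{figure}

\begin{theorem}\label{thm:g5}
If $G$ has girth five, then $G$ is the Petersen graph or the dodecahedron.
\end{theorem}

\begin{proof}
Rotating the labels in Lemma~\ref{lem:chord} shows that $v_i\sim v_{i+2}$
implies $v_{i+3}\sim v_{i+5}$. So if, for some pentagon, one of the five edges
$v_iv_{i+2}$ is present, then all five are, and $G$ is the Petersen graph.

Otherwise the $v_i$ are pairwise non-adjacent for every pentagon, so $G$ has
$m>10$ vertices. By (a) and Lemma~\ref{lem:cover}, each of the $3m$ paths of
length two lies on exactly one pentagon. Thus each edge lies on two pentagons,
and each vertex lies on three, one for each pair of its edges. Attaching a disc
to every pentagon therefore produces a closed connected surface, with Euler
characteristic
\[
m-\frac{3m}{2}+\frac{3m}{5}=\frac{m}{10}>1.
\]
By (F2) this surface is the sphere, and by (F3) the graph is the dodecahedron.
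\end{proof}

The last paragraph is a standard Euler characteristic argument. Its conclusion
is also a case of the classification of cubic girth-regular graphs by
Poto\v{c}nik and Vidali \cite{PV}.

\subsection{Girth greater than five}

With no pentagons, (P0) determines the whole of $B$.

\begin{theorem}\label{thm:g6}
If $G$ has girth at least six, then $G$ is Tutte's $8$-cage.
\end{theorem}

\begin{proof}
Every $2$-path is open. By (P0), there are no hexagons, and any two vertices
joined by a walk of even length index equal rows of $B$. So if $x$ and $y$ are
joined by an even walk, then $B_{xy}=B_{yy}=0$. If they are joined by an odd
walk, then $B_{xy}=B_{y'y}=1$, where $y'$ is any neighbour of $y$. Hence $G$ is
bipartite, and since the rows of $B$ sum to $15$, each colour class has $15$
vertices. So $G$ has $30$ vertices and girth at least eight, and (F1) applies.
\end{proof}

Theorems~\ref{thm:g3}, \ref{thm:g4}, \ref{thm:g5} and~\ref{thm:g6}, together
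with Section~\ref{sec:graphs}, prove Theorem~\ref{thm:main}.

\section{Conclusion}

The proof gives a common description of the three largest sporadic graphs. In a
cubic graph of girth at least five, a $2$-path lies on $0$, $1$ or $2$
pentagons. If the graph is connected and avoids $(-2,0)$, then this number is
the same for every $2$-path, and the three values give Tutte's $8$-cage, the
dodecahedron and the Petersen graph respectively.

Guo and Royle \cite{GR2} also compute the full spectrum of $X(n)$, which
reveals two further gaps, and they explain how their minors locate an
eigenvalue in a smaller subinterval of $(-2,0)$. These supplements are not
needed for Theorem~\ref{thm:main}, and we have not pursued them.

\end{document}
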